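# Uniform Estimates for $h^0$ and the Maximum of the Size Function of a Number Field

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

On a complete curve a divisor of negative degree has no sections, and the only class of degree zero with a section is the trivial one. Van der Geer and Schoof [GS] attach to an Arakelov divisor $D$ of a number field $F$ of degree $n$ a real number $h^0(D)$, and they look for the arithmetic counterparts of these two facts. For the first they prove [GS, Cor. 1] that
$$h^0(D)\le \beta\,e^{-\pi nt},\qquad t=e^{-2\deg(D)/n},$$
whenever $\deg D$ is at most half the degree of the canonical divisor. Here $\beta$ is an unspecified constant depending on $F$. For the second they conjecture that $h^0$ is maximal on ${\rm Pic}^{(0)}(F)$ at the trivial class, provided that $F$ is Galois over $\mathbf Q$ or over an imaginary quadratic field.

For $\deg D\le 0$ a packing argument gives $\beta\ll 3^n$; see Groenewegen [Gr] and Bost [Bo]. The packing bound of Kabatiansky and Levenshtein [KL] lowers this to $2^{(0.401+o(1))n}$. Our main result is that for every number field and every $D$ with $\deg D\le0$ one has
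$$h^0(D)\ll n^5\exp\big(ne^{-50t}\big)\,e^{-\pi nt}.$$
All implied constants in this paper are absolute. In each such degree there is a divisor with $h^0(D)\ge e^{-\pi nt}$, so the exponential rate is correct to within $e^{-50}<2\cdot10^{-22}$. For $t\ge\frac1{50}\log n$ the estimate is sharp up to the power of $n$. We deduce that, for every field covered by the conjecture, its exact analogue holds in all degrees $d\le -n\log\log 3n-O(n)$.

The conjecture itself was proved by Francini [Fr] for quadratic fields and by Tran [Tr] for quadratic extensions of imaginary quadratic fields. In unit rank two it was proved by Tran and Tian [TT] for cyclic cubic fields, and by Tran, Tian and Feaver [TTF] for imaginary cyclic sextic fields. We locate the maximum in all remaining cases of unit rank two. It is at the trivial class with exactly one exception. For the splitting field of $X^3-X^2-X-1$ it is at a class of order 3, so the conjecture fails for that field.

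Loher and Masser [LM] count elements of small height, uniformly in the field, by applying the product formula to their differences. We start from the same inequalities, but read them as saying that the short vectors of an ideal lattice form a spherical code with very small inner products.

Section 2 contains the bound for codes that we need, and section 3 the main estimate. Section 4 deals with Galois fields. In section 5 we list the relevant sextic fields of small regulator, and in section 6 we treat unit rank two. Section 7 says what remains open.

## 2. Lattices and spherical codes

An Arakelov divisor $D$ is given by a fractional ideal $I$ and real coefficients $x_\sigma$ at the infinite primes. As in [GS] we put $\deg D=\sum x_\sigma-\log N(I)$ and
$$\|f\|_D^2=\sum_{\sigma\ \rm real}e^{-2x_\sigma}|\sigma f|^2+\sum_{\sigma\ \rm complex}2e^{-x_\sigma}|\sigma f|^2,\qquad k^0(D)=\sum_{f\in I}e^{-\pi\|f\|_D^2},$$
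and $h^0(D)=\log k^0(D)$. We write $w$ for the number of roots of unity in $F$.

Now let $\sigma$ run over all $n$ embeddings. Choose $c_\sigma=c_{\bar\sigma}>0$ so that the vector $z=(c_\sigma\sigma f)$ satisfies $\|f\|_D^2=t|z|^2$. For $f\in I$ these vectors form a lattice $L$ in the $n$-dimensional Euclidean space $\{z\in\mathbf C^n: z_{\bar\sigma}=\bar z_\sigma\}$. For $z\neq0$ we have
$$\prod_\sigma|z_\sigma|=|N(f)|/N(I)\ge1,\qquad\text{hence}\quad |z|^2\ge n.\tag1$$

The next proposition is a variant of the bound of [KL]. It combines the eigenvector method of [BN] with a rank argument as in [Al].

**Proposition 1.** *Let $n\ge3$ and $0<\gamma\le a<\sqrt3/2$. Let $(g_{ij})$ be the Gram matrix of $N$ unit vectors in $\mathbf R^n$. Suppose that $(M_{ij}-g_{ij})$ is positive semi-definite, that $M_{ii}\le C$, and that $M_{ij}\le a-\gamma$ for $i\ne j$. Define $x>0$ by $(1+2x)^{-2}=1-4a^2/3$ and put $m=\lfloor xn\rfloor$. Then*
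$$N\le \frac C\gamma\binom{n+m+4}{n}.$$

**Proof.** Let $Z_l(g)$ be the reproducing kernel of the spherical harmonics of degree $l$, as a polynomial in the inner product $g$. These kernels are positive semi-definite and satisfy the Gegenbauer recurrence
$$gZ_l=\frac{l+1}{n+2l}Z_{l+1}+\frac{n+l-3}{n+2l-4}Z_{l-1},$$
where the last term is absent for $l=0$.

Multiplication by $g$, truncated to the span of $Z_m,\dots,Z_{m+4}$, has a non-negative tridiagonal matrix. It is similar to a symmetric matrix whose off-diagonal entries $b_l$ satisfy
$$b_l^2=\frac{(l+1)(n+l-2)}{(n+2l)(n+2l-2)}\ge\frac{(l+1)(n+l+1)}{(n+2l+2)^2}\ge\frac{1-(1+2x)^{-2}}4=\frac{a^2}3 .$$
A path with five vertices has largest eigenvalue $\sqrt3$, so the Perron eigenvalue of our matrix is at least $a$. Its eigenvector is a non-zero combination $Q$ of $Z_m,\dots,Z_{m+4}$ for which both $Q$ and $(g-a)Q$ have non-negative coefficients in the $Z_l$.

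Put $Q_{ij}=Q(g_{ij})$. By Schur's product theorem the matrix with entries
$$(M_{ij}-a)Q_{ij}^2=(M_{ij}-g_{ij})Q_{ij}^2+(g_{ij}-a)Q_{ij}\cdot Q_{ij}$$
is positive semi-definite. Therefore
$$\gamma\sum_{i,j} Q_{ij}^2\le\sum_{i,j}(M_{ij}-a+\gamma)Q_{ij}^2\le CNQ(1)^2.$$
On the other hand $\sum Q_{ij}^2\ge (NQ(1))^2/{\rm rank}(Q_{ij})$, by Cauchy–Schwarz for the eigenvalues. The rank is at most the dimension of the space of polynomials of degree $\le m+4$ in $n$ variables. This gives the bound. ∎

## 3. Estimates for $h^0(D)$

Let $N(\varepsilon)$ be the number of non-zero $z\in L$ with $|z|^2\le(1+\varepsilon)n$. We use the non-negative convex function $\varphi(s)=e^{2s}-1-2s$.

**Proposition 2.** *For all $\varepsilon>0$ and all real $t\ge1$ we have*
$$N(\varepsilon)\ll n^4(1+\varepsilon^{-2/3})\exp\big(3.1\,t\varepsilon n+ne^{-50t}\big).$$

**Proof.** A ball of radius $\rho\ge1$ in $\mathbf R^n$ contains $O(n^{3/2}(\sqrt2\rho)^n)$ points at mutual distance at least 1. This is Rankin's bound [Ra], applied after lifting the ball to a hemisphere. By (1) we get $N(\varepsilon)\ll n^{3/2}(2+2\varepsilon)^{n/2}$, which suffices if $n\le2$ or $\varepsilon\ge9/64$. So assume that $n\ge3$ and $r=\sqrt\varepsilon\le3/8$.

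For a vector $z$ that is being counted, write $z_\sigma=e^{s_\sigma+i\theta_\sigma}$. Since $\sum s_\sigma\ge0$, we have
$$\sum_\sigma\varphi(s_\sigma)\le\sum_\sigma\big(\varphi(s_\sigma)+2s_\sigma\big)\le\varepsilon n.\tag2$$

We introduce two positive semi-definite kernels. Let $b=\sqrt{3\varepsilon/2}$, let $c(y)$ be the distribution function of the uniform measure on $[-b,b]$, and put
$$A_0(s,s')=\int_{\mathbf R}\big(1_{y\ge s}-c(y)\big)\big(1_{y\ge s'}-c(y)\big)\,dy .$$
Then $|s-s'|=A_0(s,s)+A_0(s',s')-2A_0(s,s')$. The function $A_0(s,s)$ equals $b/6$ at $0$ and has derivative ${\rm sign}(s)\min(1,|s|/b)$. Since $|\varphi'(s)|\ge4|s|/(1+2|s|)$, it follows that
$$A_0(s,s)\le\frac b6+\Big(\frac1{4b}+\frac12\Big)\varphi(s).$$
With (2) this gives
$$\sum_\sigma\big(s_\sigma+A_0(s_\sigma,s_\sigma)\big)\le n\big(r/\sqrt6+r^2/2\big).\tag3$$

Next let $\eta=10^{-4}r$ and put
$$A_1(s,\theta;s',\theta')=-\log\big|1-e^{-\eta-|s-s'|+i(\theta-\theta')}\big|=\sum_{k\ge1}\frac{e^{-k\eta}}k e^{-k|s-s'|}\cos k(\theta-\theta').$$
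Every term of the series is positive semi-definite. For $|y|\le1$ one has $|1-y|^2\le e^{\eta}|1-e^{-\eta}y|^2$. Hence
$$\log\big|e^{s+i\theta}-e^{s'+i\theta'}\big|\le\frac{s+A_0(s,s)}2+\frac{s'+A_0(s',s')}2+\frac\eta2-A_0(s,s')-A_1(s,\theta;s',\theta').\tag4$$

To $z$ we attach the vector $u=(e^{-|s_\sigma|+i\theta_\sigma})$, which lies in the same Euclidean space. We put
$$M(z,z')=(1-e^{-\eta})\langle u,u'\rangle+\sum_\sigma\big(A_0(s_\sigma,s'_\sigma)+A_1(s_\sigma,\theta_\sigma;s'_\sigma,\theta'_\sigma)\big).$$
The kernel $e^{-|s-s'|}-e^{-|s|-|s'|}$ is positive semi-definite, being a Schur complement of $e^{-|s-s'|}$. Using this in the term $k=1$, we see that $M(z,z')-\langle u,u'\rangle$ is positive semi-definite.

On the diagonal we have $M(z,z)\ll n\log(1/\varepsilon)$. For $z\ne z'$ we sum (4) over $\sigma$. The left-hand side is non-negative by (1) for $z-z'$, so (3) gives
$$M(z,z')\le n\big(r/\sqrt6+r^2/2+3\eta/2\big).$$
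Moreover $1-e^{-2|s|}\le\sqrt{2\varphi(s)}$, so that $|u|^2\ge n(1-\sqrt2\,r)$ by (2).

Therefore Proposition 1 applies to the vectors $u/|u|$ and the matrix $M(z,z')/(|u||u'|)$, with
$$a=\frac{0.41\,r+r^2/2}{1-\sqrt2\,r},\qquad\gamma=\frac r{1000},\qquad C\ll\log(1/\varepsilon).$$
The corresponding $x/\varepsilon$ is a power series in $r$ with non-negative coefficients, so it increases with $r$. At $r=\frac1{100},\frac14,\frac38$ it is less than $0.06,\ 0.24,\ 0.71$ respectively. We obtain
$$N(\varepsilon)\ll n^4\varepsilon^{-2/3}\binom{n+m}m,\qquad m=\lfloor xn\rfloor .$$

If $r\ge\frac1{100}$ we use $\log\binom{n+m}m\le m(1+\log(1+n/m))$. This is at most $2.8\,\varepsilon n$ for $r\le\frac14$, and at most $3\varepsilon n$ for $\frac14\le r\le\frac38$. If $r\le\frac1{100}$ we put $y=e^{-51t}$ and find
$$\binom{n+m}m\le y^{-m}(1-y)^{-n}\le\exp\big(3.06\,t\varepsilon n+ne^{-50t}\big).$$
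This covers all cases. ∎

**Theorem 1.** *Let $F$ be any number field of degree $n$. Let $D$ be an Arakelov divisor with $\deg D\le0$ and put $t=e^{-2\deg(D)/n}$. Then*
$$h^0(D)<k^0(D)-1\ll n^5\exp\big(-\pi nt+ne^{-50t}\big).$$

**Proof.** We have $k^0(D)-1=e^{-\pi nt}Z(t)$, where
$$Z(t)=\sum_{0\neq z\in L}e^{-\pi t(|z|^2-n)}=\int_0^\infty\pi tn\,e^{-\pi tn\varepsilon}N(\varepsilon)\,d\varepsilon .$$
Since $\pi>3.1$, Proposition 2 gives $Z(t)\ll n^4(tn)^{2/3}\exp(ne^{-50t})$. This proves the theorem for $t\le\sqrt n$. By (1) the function $Z$ is decreasing for fixed $L$, so for larger $t$ we have $Z(t)\le Z(\sqrt n)\ll n^5$. ∎

Let $O_d$ be the divisor of degree $d$ with ideal $O_F$ and $\|f\|^2=t\sum_\sigma|\sigma f|^2$. The elements $\pm1$ show that $h^0(O_d)\ge e^{-\pi nt}$. For $d=0$ we get the following approximate form of the conjecture, with no Galois hypothesis.

**Corollary 1.** *For every number field of degree $n$ and every $D$ of degree $0$ we have $h^0(D)\ll n^5\exp(2\cdot10^{-22}n)\,h^0(O_F)$.*

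## 4. Galois fields

In this section $F$ is Galois, with group $G$, over $\mathbf Q$ or over an imaginary quadratic field. We use two results on the logarithmic Weil height ${\rm ht}$.

- The product of the heights of three multiplicatively independent elements of a field of degree $n$ is $\gg n^{-1}(\log 3n)^{-O(1)}$ [AD].
- A non-zero element of an abelian extension of a field of degree $e$ is a root of unity or has height at least $3^{-e^2-2e-6}$ [AZ].

The way of combining them below is that of Amoroso and Masser [AM].

**Proposition 3.** *If $u\in O_F^*$ has infinite order, then $\sum_\sigma|\sigma u|^2-n\gg1/\log\log16n$.*

**Proof.** The left-hand side equals $\sum\varphi(\log|\sigma u|)$. By Jensen's inequality it is at least $n\varphi(-2\,{\rm ht}(u))\gg n\min(1,{\rm ht}(u)^2)$. If the $G$-conjugates of $u$ generate a group of rank at least 3, the result follows from [AD].

Otherwise $G$ acts on this group modulo torsion through a finite subgroup of ${\rm GL}_2(\mathbf Z)$, which has order at most 12. So $u^w$ lies in a subfield $E$ of degree at most 24. Let $m$ be the degree of $u$ over $E(\mu_F)$. By Kummer theory $m$ divides $w$ and $u^m\in E(\mu_F)$. Hence ${\rm ht}(u)\gg1/m$ by [AZ]. Finally $m\,[\mathbf Q(\mu_F):\mathbf Q]\le n$, so that $m^2\le mw\ll n\log\log16n$. ∎

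**Theorem 2.** *There is an absolute constant $C$ such that for every $d\le-n\log\log3n-Cn$ the function $h^0$ on ${\rm Pic}^{(d)}(F)$ has a unique maximum, at the class of $O_d$.*

**Proof.** The condition says that $t\ge e^{2C}(\log3n)^2$. Put $\delta=c/\log\log16n$ with a small absolute constant $c>0$. Call a non-zero $z\in L$ *short* if $|z|^2\le n+\delta$, and *long* otherwise.

By (1) a short vector comes from a generator of $I$. Its vector $s=(\log|z_\sigma|)$ satisfies $|s|^2\le\sum\varphi(s_\sigma)\le\delta$. The quotient $u$ of two short vectors is therefore a unit with $\sum|\sigma u|^2-n\le12\delta$. For small $c$ it is a root of unity by Proposition 3.

Theorem 1 gives $Z(t/2)\ll n^5$, so
$$\sum_{z\ \rm long}(2\pi t|z|^2)^2e^{-\pi t(|z|^2-n)}\ll t^2n^7e^{-t\delta}.$$
For large $C$ the left-hand side is thus less than 1, for every $D$ of degree $d$. If $L$ has no short vector, then $Z(t)<1<w$ and $h^0(D)<h^0(O_d)$.

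Otherwise we may assume that $I=O_F$ and that $1$ gives a short vector $(e^{s_\sigma})$, with $\sum s_\sigma=0$. Put $q=\sum\varphi(s_\sigma)$. Then $Z(t)=we^{-\pi tq}+\Psi(s)$, where $\Psi$ is the sum over the non-zero elements of $O_F$ that are not roots of unity.

By convexity $1$ stays short along the segment from $0$ to $s$, so all vectors in $\Psi$ stay long. The displayed estimate then shows that the second derivative of $\Psi(\lambda s)$ is at most $|s|^2$ for $0\le\lambda\le1$. The first derivative vanishes at $\lambda=0$, because $G$ permutes the infinite primes transitively. For $s\ne0$ we conclude that
$$\Psi(s)-\Psi(0)\le q/2<w(1-e^{-\pi tq}).$$
This says that $h^0(D)<h^0(O_d)$. ∎

## 5. Sextic fields with small regulator

From now on $F\subset\mathbf C$ is a cyclic cubic extension of an imaginary quadratic field $K$, and $\sigma$ generates ${\rm Gal}(F/K)$. Let $H\subset\mathbf R^3$ be the plane $x_1+x_2+x_3=0$.

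The vectors $(\log|\sigma^ju|^2)_j$ with $u\in O_F^*$ form a lattice $\Lambda\subset H$. It is stable under cyclic permutation of the coordinates, which is a rotation of order 3, so it is hexagonal. Its covolume for $dx_1dx_2$ is the regulator $R$. A shortest vector $v$ has $|v|^2=2R$, and its cyclic permutations generate $\Lambda$. We put
$$q(x)=e^{x_1}+e^{x_2}+e^{x_3}-3,\qquad\kappa(\alpha)=2e^\alpha+e^{-2\alpha}-3 .$$

**Proposition 4.** *Let $x\in H$ with $|x|=\alpha\sqrt6$. Then $|\sum x_j^k|\le(2\alpha)^k+2(-\alpha)^k$ for all $k\ge0$, and $2\pi q(x)\ge2\pi\kappa(\alpha)\ge2.49|x|^2$.*

**Proof.** The power sums satisfy $p_{k+3}=3\alpha^2p_{k+1}+x_1x_2x_3\,p_k$, and $|x_1x_2x_3|\le2\alpha^3$. The first claim follows by induction.

At a minimum of $q$ on the circle, the $x_j$ satisfy an equation $e^X=c+c'X$, so two of them coincide. Of the two candidates $\pm(\alpha,\alpha,-2\alpha)$ the one with the plus sign gives the smaller value. Finally $\kappa''\ge3\cdot4^{1/3}$ by the arithmetic-geometric mean inequality. ∎

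Let $\tau=1.8392867552\ldots$ be the real zero of $X^3-X^2-X-1$. The splitting field of this polynomial is $F_0=\mathbf Q(\tau,\sqrt{-11})$.

**Proposition 5.** *Up to isomorphism there are exactly four fields $F$ with $R<0.59$. They are listed below, with a shortest vector $v$ up to permutation. In the first and last row $\xi$ is the real zero of the polynomial.*

| $K$ | polynomial over $K$ | $(e^{v_j})$ | $R$ |
|---|---|---|---|
| $\mathbf Q(\sqrt{-23})$ | $X^3-X-1$ | $(\xi^2,\xi^{-1},\xi^{-1})$ | $0.2372$ |
| $\mathbf Q(\sqrt{-11})$ | $X^3-X^2-X-1$ | $(\tau,\tau^{-1},1)$ | $0.3713$ |
| $\mathbf Q(i)$ | $X^3-(1+i)X^2+X-1$ | $(2.13721,\ 0.71118,\ 0.65792)$ | $0.4341$ |
| $\mathbf Q(\sqrt{-31})$ | $X^3-X^2-1$ | $(\xi^2,\xi^{-1},\xi^{-1})$ | $0.4383$ |

**Proof.** Suppose that $R<0.59$. Let $u_1,u_2,u_3$ be the conjugates over $K$ of a unit giving $v$. Put $a=\sum u_j$, $a'=\sum1/\bar u_j$ and $\zeta=u_1u_2u_3$. The $u_j$ and the $1/\bar u_j$ are the zeros of
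$$P=X^3-aX^2+\zeta\bar a'X-\zeta\qquad\text{and}\qquad P^*=X^3-a'X^2+\zeta\bar aX-\zeta$$
respectively. The discriminant $\Delta$ of $P$ is a non-zero square in $K$.

We are free to multiply the unit by a unit of $K$, to apply complex conjugation, and to exchange $P$ and $P^*$. So we may assume that $\zeta=1$, or that $K=\mathbf Q(\sqrt{-3})$ and $\zeta=\omega=e^{2\pi i/3}$. Put $c=a-a'$, so that $P^*-P=X(cX+\zeta\bar c)$.

*Case 1: $c\ne0$.* The product $\prod(cu_j+\zeta\bar c)$ is non-zero, since $u_j\notin K$. It equals $\zeta^2\rho$, where
$$\rho={\rm Tr}(\bar\zeta c^3)+|c|^2(|a|^2-|a'|^2)\in\mathbf Z .$$
Hence $|\rho|=\prod_{i,j}|1-u_i\bar u_j|$. Proposition 4, with $\alpha=\sqrt{R/3}$, gives
$$\prod_j|1-e^{v_j}|=\Big|\sum_j2\sinh v_j\Big|<0.184,$$
$$\sum_{i<j}|1-u_i\bar u_j|^2=3+\sum_j2\cosh v_j-|a|^2<10.24-|a|^2 .$$
The same holds for $P^*$. By the arithmetic-geometric mean inequality,
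$$\max(|a|^2,|a'|^2)<10.24-3(|\rho|/0.184)^{1/3}.$$
So $|\rho|$ is $1,2,3,4$ or $5$, and the maximum is at most $4,3,2,1,1$ respectively. Moreover $|c|\le\sum2|\sinh(v_j/2)|\le4\sinh\alpha<2$.

We run through the $c$ of norm at most 3, up to the symmetries above. For $c=\sqrt{-2}$ we have $4\mid\rho$, and for $c=\sqrt{-3}$ we have $9\mid\rho$. Neither gives a solution. The remaining possibilities are the following.

| $\zeta$ | $c$ | $a$ | $\Delta\bar\Delta$ |
|---|---|---|---|
| $1$ | $1$ | $-1,\ 0,\ 1$ | $49^2,\ 23^2,\ 31^2$ |
| $1$ | $1$ | $i,\ \sqrt{-2},\ \sqrt{-3},\ 1+i$ | $353,\ 281,\ 433,\ 1025$ |
| $1$ | $1$ | $\frac{1+\sqrt{-3}}2,\ \frac{1+\sqrt{-7}}2,\ \frac{1+\sqrt{-11}}2$ | $613,\ 772,\ 1917$ |
| $1$ | $i$ | $i,\ 1+i,\ -1+i$ | $745,\ 13^2,\ 953$ |
| $1$ | $1+i$ | $1,\ i$ | $1508,\ 772$ |
| $1$ | $\frac{1+\sqrt{-7}}2$ | $c,\ c-1,\ c+1$ | $317,\ 1044,\ 212$ |
| $1$ | $1+\sqrt{-2}$ | $c$ | $9^2$ |
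| $1$ | $\frac{1+\sqrt{-11}}2$ | $c,\ c-1$ | $297,\ 1389$ |
| $\omega$ | $1$ | $0,\ 1+\omega,\ -\omega,\ 2+\omega,\ 1-\omega$ | $853,\ 889,\ 433,\ 19^2,\ 433$ |

Only the six squares can occur. For $49^2$, $9^2$ and $19^2$ the numbers $|u_j|^2$ are approximately
$$(3.247,\,1.555,\,0.198),\qquad(2.009,\,1.183,\,0.421),\qquad(2.287,\,0.890,\,0.491).$$
In these cases $|v|^2>1.19$, which is too large. The other three squares give the first, third and fourth field of the proposition.

*Case 2: $c=0$.* Now $P=P^*$, so the zeros have the form $re^{i\phi}$, $r^{-1}e^{i\phi}$, $e^{i\psi}$ with $r>1$. Put $s=1+r^2+r^{-2}$ and $N=|a|^2$. Computing $\Delta$ from the coefficients and from the zeros gives
$$\Delta/\zeta^2=N^2+18N-27-4\,{\rm Tr}(\bar\zeta a^3)=\delta^2,\qquad\delta=(2s+3-N)\sqrt{\frac{s-3}{s+1}}>0 .$$
As $\delta$ is real and lies in $O_K$, it is a rational integer. From $s<3.62$ we get $\delta<0.367(10.24-N)$. So $\delta$ is $1$, $2$ or $3$, and $N$ is at most $7$, $4$ or $2$ respectively.

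For $\zeta=\omega$ and $N\le7$ the positive values of $\Delta/\zeta^2$ are $29,72,80,93,216,296$, so this does not occur. For $\zeta=1$ put $m={\rm Tr}(a)$. Then $m^2\le4N$ and
$$\delta^2=N^2+18N-27+12mN-4m^3 .$$
The only solution in our range is $(N,m,\delta)=(3,-1,2)$. Thus $a=(-1\pm\sqrt{-11})/2$ and $s^3-3s^2-s-1=0$. This gives $s=\tau^2=1+\tau+\tau^{-1}$, so $r^2=\tau$. Since $\bar u_j\in F$, we have $\tau\in F$ and $F=F_0$.

Conversely, the four polynomials $P$ that we found are irreducible over $K$ and have square discriminant. Their zeros are units of infinite order with $|v|^2<1.18$. ∎

## 6. The maximum in unit rank two

We keep the notation of section 5 and study $\Phi(D)=e^{6\pi}(k^0(D)-1)/w$. For $x\in H$ let $D_x$ have ideal $O_F$ and infinite coefficients $-x_j$, and write $\Phi(x)=\Phi(D_x)$. This identifies the identity component of ${\rm Pic}^{(0)}(F)$ with $H/\Lambda$. The function $\Phi$ is invariant under the rotation of order 3. The fixed points of this rotation on $H/\Lambda$ are $0$ and the centres $\pm h$ of the lattice triangles.

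Put $G_t(x)=\sum_{v\in\Lambda}e^{-2\pi tq(x+v)}$ and $G=G_1$. Grouping the $f\in I$ according to the ideal $\mathfrak a=fI^{-1}$, we get
$$\Phi(D)=\sum_{\mathfrak a}e^{-6\pi(t_{\mathfrak a}-1)}G_{t_{\mathfrak a}}(x_{\mathfrak a}),\qquad t_{\mathfrak a}=N(\mathfrak a)^{1/3},\tag5$$
for certain $x_{\mathfrak a}\in H$. Let $E(D)$ be the contribution of the ideals $\mathfrak a\ne O_F$. Then $\Phi=G+E$ on the identity component, and $\Phi=E$ elsewhere.

Let $\Theta(y)=\sum_{i,j\in\mathbf Z}e^{-y(i^2+ij+j^2)}=\sum_\nu r(\nu)e^{-y\nu}$. Proposition 4 and Poisson summation give $G_t\le\Theta(4.98\,tR)$. There are at most $d_6(m)\le m^3$ ideals of norm $m$, where $d_6$ is the sixfold divisor function. Put
$$S(\gamma)=\sum_{m\ge2}d_6(m)e^{-6\pi\gamma(m^{1/3}-1)}.$$
One finds $S(1)<0.0466$, $S(0.96)<0.058$, $S(0.832)<0.12$ and $S(0.603)<0.39$. In particular
$$0\le E\le0.0466\,\Theta(6.27R).\tag6$$

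Write $\Phi(x)=\sum_\xi c(\xi)e^{i\langle\xi,x\rangle}$. The frequencies form a hexagonal lattice in $H$. They satisfy $|\xi|^2=8\pi^2\nu(\xi)/(3R)$, where each value $\nu=0,1,3,4,7,\dots$ is taken $r(\nu)$ times. We put
$$B=2.4\sum_{\nu(\xi)\ge3}\nu(\xi)\,|c(\xi)| .$$

**Proposition 6.** *Let $p\in\{0,h,-h\}$. If $\Phi(p)$ exceeds the values at the other two points by more than $B$, then $p$ is the unique maximum of $\Phi$ on $H/\Lambda$.*

**Proof.** After a translation we may assume that $p=0$. Let $\xi_1,\xi_2,\xi_3$ be shortest frequencies with sum zero, and put $\theta_k=\langle\xi_k,x\rangle$. The function
$$\lambda(x)=\tfrac19\big(3+2\textstyle\sum\cos\theta_k\big)=\tfrac19|1+e^{i\theta_1}+e^{-i\theta_2}|^2$$
vanishes at $\pm h$ and equals 1 only at $0$. Its translates by $0,\pm h$ have sum 1, and they span the invariant functions whose frequencies have $\nu\le1$. So the operator $Tf(x)=\sum_{p'=0,\pm h}\lambda(x-p')f(p')$ fixes these functions.

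Put $\mu=1-\lambda(x)$, and let $\chi_\xi$ be the average of $e^{i\langle\xi,x\rangle}$ over the three rotations. We claim that $|\chi_\xi(x)-1|\le1.8\,\nu\mu$ for $\nu=\nu(\xi)\ge3$. This is trivial if $\mu\ge10/27$.

Otherwise reduce the $\theta_k$ to $[-\pi,\pi]$ and put $V=\sum\theta_k^2$. From $1-\cos\theta\ge2\theta^2/\pi^2$ we get $V<9$. So the reduced $\theta_k$ still have sum zero, and they belong to a point of $x+\Lambda$. Since $\sum\theta_k^4=V^2/2$, we have $V(1-V/24)\le9\mu<10/3$. Hence $V<4$, and then $V\le10.8\,\mu$. The linear terms in $\chi_\xi$ cancel, so $|\chi_\xi(x)-1|\le\nu V/6$. This proves the claim.

The values $\chi_\xi(\pm h)$ are cube roots of unity, so $|T\chi_\xi(x)-1|\le\sqrt3\,\mu\le0.6\,\nu\mu$. Summing over $\xi$ gives $\Phi(x)\le T\Phi(x)+B\mu$. By hypothesis this is less than $\Phi(0)$ when $\mu>0$. ∎

**Proposition 7.** *We have $R\,|c(\xi)|\le\min\big(20\,e^{-|\xi|},\ 2500\,e^{-3|\xi|/2}\big)$.*

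**Proof.** We first show that $J(s)=\int_He^{-2\pi sq(x)}dx_1dx_2\le0.6/s$. Write $x=(2a,b-a,-b-a)$ and $A=e^a$. Then $q(x)\ge y^2+b^2/A$ with $y=(A-1)\sqrt{1+2/A}$. Integration over $b$ gives
$$J(s)\le\sqrt{\frac2s}\int_{\mathbf R}\frac{A\sqrt{A+2}}{A^2+A+1}\,e^{-2\pi sy^2}dy .$$
The fraction is at most $3/5$, because
$$9(A^2+A+1)^2-25A^2(A+2)=(3A^2-2A-3)^2+A(5A^2-9A+6)>0 .$$
The bound for $J$ follows.

We compute $c(\xi)$ from (5) by unfolding. Then we shift $H$ by $-i\eta$, where $\eta$ has the direction of $\xi$ and length $\theta\le3/2$. All $|\eta_j|$ are less than $\pi/2$, so this is allowed. If $0<\gamma^3\le\prod\cos\eta_j$, we get
$$R|c(\xi)|\le e^{-\theta|\xi|}\sum_{\mathfrak a}e^{6\pi(1-\gamma t_{\mathfrak a})}J(\gamma t_{\mathfrak a})\le\frac{0.6}\gamma e^{6\pi(1-\gamma)}\big(1+S(\gamma)\big)e^{-\theta|\xi|}.$$
By Taylor's formula and Proposition 4,
$$\prod\cos\eta_j=\tfrac14\big(1+\textstyle\sum\cos2\eta_j\big)\ge1-\frac{\theta^2}2+\frac{\theta^4}{12}-\frac{11\theta^6}{1620}.$$
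So we may take $(\theta,\gamma)=(1,\,0.832)$ or $(3/2,\,0.603)$. These choices give the two bounds. ∎

**Theorem 3.** *Let $F$ be a cyclic cubic extension of an imaginary quadratic field. Then $h^0$ has a unique maximum on ${\rm Pic}^{(0)}(F)$. If $F\not\cong F_0$, it is at the trivial class. If $F=F_0$, it is at the class of $D_h$ with $h=\frac13\log\tau\cdot(1,1,-2)$, which has order $3$.*

**Proof.** By Proposition 5 we have $R>0.237$, so (6) gives $E<0.12$. Since $\Phi(0)>1$, only the identity component needs to be considered.

*Case 1: $R<0.59$.* The terms of $G(x)$ with $|x+v|^2>10$ contribute at most $e^{-19.9}\Theta(R)<10^{-7}$. Summing the others gives the following values, with an error of at most one unit in the last digit. The bounds for $B$ come from the second estimate of Proposition 7.

| $K$ | $G(0)$ | $G(h),\ G(-h)$ | $E<$ | $B<$ |
|---|---|---|---|---|
| $\mathbf Q(\sqrt{-23})$ | $2.3951$ | $2.3908,\ 2.3908$ | $10^{-3}$ | $10^{-6}$ |
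| $\mathbf Q(\sqrt{-11})$ | $1.547926$ | $1.548099,\ 1.4886$ | $2.2\cdot10^{-5}$ | $10^{-4}$ |
| $\mathbf Q(i)$ | $1.3779$ | $1.2806,\ 1.2628$ | $0.07$ | $10^{-3}$ |
| $\mathbf Q(\sqrt{-31})$ | $1.3687$ | $1.2576,\ 1.2576$ | $0.07$ | $10^{-3}$ |

In the last two rows the bound for $E$ is (6). In the first two rows we omit from the estimate the ideals that do not exist. The first field has no ideals of norm $2$, $3$ or $4$, since $X^3-X-1$ is irreducible modulo 2 and 3. For $F_0$, the primes 2 and 7 are inert in $K$, the prime 2 is totally ramified in $\mathbf Q(\tau)$, and 3 and 5 are inert in $\mathbf Q(\tau)$. So its only proper ideal of norm below 11 is one prime of norm 4.

The second row is delicate, so we display its terms. In units of $\log\tau$, the lattice $\Lambda$ consists of all integral vectors in $H$. The permutations of $(0,0,0)$, $(1,0,-1)$, $(1,1,-2)$, $(2,-1,-1)$, $(2,0,-2)$, $(2,1,-3)$ give
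$$G(0)=1+0.5408852+0.0065894+0.0002917+0.0001577+0.0000019+\cdots .$$
In units of $\frac13\log\tau$, the permutations of $(1,1,-2)$, $(4,-2,-2)$, $(4,1,-5)$, $(4,4,-8)$, $(7,-2,-5)$, $(7,1,-8)$ give
$$G(h)=1.4419821+0.0756034+0.0304384+0.0000672+0.0000070+0.0000006+\cdots .$$
Proposition 6 now applies, with $p=h$ for $F_0$ and with $p=0$ for the other three fields.

*Case 2: $0.59\le R\le1.5$.* By (6) we have $E<0.054$, so Proposition 4 gives
$$\Phi(\pm h)\le0.054+\tfrac12\sum_{3\nmid\nu}r(\nu)\exp\big(-2\pi\kappa(\tfrac13\sqrt{\nu R})\big).$$
Pairing each shortest vector with its negative gives
$$\Phi(0)\ge1+6\exp\big(-2\pi(\cosh\sqrt{2R}-1)\big).$$
Both right-hand sides decrease with $R$. The bound for $B$ from the first estimate of Proposition 7 increases with $R$ in this range. Evaluation at the endpoints gives the following table.

| $R$ | $[0.59,0.62]$ | $[0.62,0.7]$ | $[0.7,0.9]$ | $[0.9,1.25]$ | $[1.25,1.5]$ |
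|---|---|---|---|---|---|
| $\Phi(0)>$ | $1.079$ | $1.04$ | $1$ | $1$ | $1$ |
| $\Phi(\pm h)<$ | $1.047$ | $0.986$ | $0.85$ | $0.60$ | $0.34$ |
| $B<$ | $0.023$ | $0.04$ | $0.12$ | $0.37$ | $0.64$ |

In every column Proposition 6 applies with $p=0$.

*Case 3: $R\ge1.5$.* As in [TT], we treat points near $0$ separately. We have $E<0.047$, and the non-zero vectors of $\Lambda$ have length at least $\sqrt3$.

Let $x$ lie in the Voronoi cell of $0$, with $|x|\le\rho$. It lies in a lattice triangle with vertex $0$. The $k$-th ring of lattice points around this triangle has $6k+3$ points, each at distance at least $3k/2$ from $x$. Hence
$$\sum_{v\ne0}e^{-\gamma|x+v|^2}\le U(\gamma,\rho):=2e^{-\gamma\max(\sqrt3-\rho,\ \sqrt3/2)^2}+\sum_{k\ge1}(6k+3)e^{-9\gamma k^2/4}.$$

Suppose first that $q(x)\ge1/50$. We use $\Phi(x)\le e^{-2\pi q(x)}+U(2.49,|x|)+0.047$. In the ranges $|x|\le0.3$, $\ 0.3\le|x|\le0.5$ and $|x|\ge0.5$, the first two terms are at most
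$$0.882+0.046,\qquad0.800+0.080,\qquad0.537+0.343$$
respectively. So $\Phi(x)<1$.

Now suppose that $0<q=q(x)\le1/50$. For $z\in\mathbf R_{>0}^3$ put
$$\Psi(z)=\frac1w\sum_f\exp\Big(6\pi-2\pi\sum_jz_j|\sigma^jf|^2\Big),$$
where $f$ runs over the non-zero elements of $O_F$ that are not roots of unity. With $z=(e^{x_j})$ we have $\Phi(x)=e^{-2\pi q}+\Psi(z)$.

Let $z'$ be the projection of $z$ on $H$, and let $\mathbf 1=(1,1,1)$. The mean of the $z_j$ is at least 1, so $\Psi(z)\le\Psi(\mathbf 1+z')$. For $y>0$ and $\ell=y-1-\log y$ one has $|y-1|\le\sqrt{2\ell}+\ell$. This gives $|z'|\le\sqrt{2q}+q$. So $z'=\epsilon z''$ with $|z''|=0.44$ and $\epsilon^2\le12.5\,q\le1/4$.

For real $A$ and $0\le\epsilon\le1/2$ we have
$$e^{\epsilon A}-1-\epsilon A\le4\epsilon^2\big(e^{|A|/2}-1-|A|/2\big)\le\tfrac12\epsilon^2e^{|A|}\le\epsilon^2\cosh A .$$
We apply this to every term of $\Psi$. The linear terms cancel by Galois symmetry, and we get
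$$\Psi(\mathbf 1+z')-\Psi(\mathbf 1)\le\epsilon^2\max_\pm\Psi(\mathbf 1\pm z'').$$

Write $\mathbf 1\pm z''=(se^{y_j})$ with $y\in H$. Then $s^3\ge1-|z''|^2/2-|z''|^3/(3\sqrt6)$, so $s\ge0.96$. Since $|z''_j|<0.36$, we also have $|y|\le1.25|z''|=0.55$. Grouping the terms as in (5), we find
$$\Psi(\mathbf 1\pm z'')\le e^{0.24\pi}\big(U(2.39,\,0.55)+S(0.96)\Theta(9)\big)<0.37 .$$
Thus $\Psi(z)-\Psi(\mathbf 1)<4.7q$, whereas $1-e^{-2\pi q}>5.8q$. It follows that $\Phi(x)<\Phi(0)$. ∎

**Corollary 2.** *Let $F$ have unit rank two and be Galois over $\mathbf Q$ or over an imaginary quadratic field. Then the conjecture of van der Geer and Schoof holds for $F$ if and only if $F\not\cong F_0$.*

**Proof.** Such a field is cyclic cubic or totally complex sextic. The cyclic cubic case is the main theorem of [TT]. A totally complex Galois sextic field is cyclic over its quadratic subfield, which is imaginary. So Theorem 3 covers all the sextic fields. ∎

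## 7. Some remarks

We have not been able to remove the factor $\exp(ne^{-50t})$ from Theorem 1. For small $a$, Proposition 1 allows codes of exponential rate of order $a^2\log(1/a)$, whereas random codes have rate of order $a^2$. The extra logarithm overtakes the Gaussian weight only when $\varepsilon$ is extremely small, and this is the source of the factor.

We also do not know whether $F_0$ is the only exception to the conjecture when fields of higher unit rank are allowed, or whether the term $n\log\log3n$ in Theorem 2 can be omitted.
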